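\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.3in,right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ob}{\Omega_{\mathrm{bi}}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{On the Extremal and Expected Numbers of Matchings:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedland, Krop and Markstr\"om determined the graphs, and the bipartite graphs,
with the most and the fewest $m$-matchings when the degrees are prescribed and
equal to $1$ or $2$. We derive their result, with all cases of equality, from a
single rule: two such graphs with at most two components each are ordered by the
parity of their lightest component. The rule follows by multiplying out binomials.

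We also shorten their proof of the growth rate of the expected number of
$m$-matchings in random $r$-regular bipartite multigraphs, by showing that the
expectations in the two usual models have ratio between $1$ and
$\binom{m+r-1}{r-1}$.
\\[\baselineskip]
2020 Mathematics Subject Classification: 05C70, 05C31, 05C35, 05C80.
\\[\baselineskip]
Keywords and phrases: matching polynomial, degree sequence, Fibonacci and Lucas
polynomials, random regular bipartite graph.
\end{abstract}

\section{Introduction}

For a graph $G$ let $\phi(m,G)$ count its \emph{$m$-matchings}, that is, its sets
of $m$ pairwise disjoint edges, and put $\Phi_G(x):=\sum_{m\ge0}\phi(m,G)x^m$.
We write $P_j$ and $C_j$ for the path and the cycle on $j$ vertices, $\cup$ for
disjoint union, and $sG$ for $s$ disjoint copies of $G$. Isomorphic graphs are
identified.

This paper gives short proofs of the two principal results of Friedland, Krop and
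Markstr\"om \cite{FKM}. The first concerns the set $\Omega(n,k)$ of simple graphs
of order $n$ in which $2k$ vertices have degree $1$ and all others have degree
$2$, and the set $\Ob(n,k)$ of its bipartite members. It says that each of these
sets, if nonempty, contains graphs $F$ and $H$ such that
\begin{equation}\label{extremal}
\phi(m,F)\le\phi(m,G)\le\phi(m,H)\quad\text{for all $m$ and all $G$ in the set},
\end{equation}
and it lists every such $F$ and $H$ \cite[Theorems 2.2, 3.7, 3.8]{FKM}.

The only earlier proof known to us is the original one. It treats $2$-regular
graphs and unions of paths first. It rests on six chains of inequalities, for two
paths, for two cycles and for a path with a cycle, split according to $n$ modulo
$4$, and on more than a dozen identities derived from recurrences
\cite[Theorem 2.1, Lemmas 3.2, 3.4--3.6]{FKM}. We keep from \cite{FKM} the plan of
improving a graph by replacing a few components, and many of the replacements
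themselves. The simplification is that one lemma justifies all of them. Give $C_j$
the weight $j$ and $P_j$ the weight $j+1$. If two graphs have the same degrees and
at most two components each, then a component of least weight decides between
them: its graph has more matchings if that component has even order, and fewer if
it has odd order. There is one family of ties, and it accounts for every case in
which $F$ or $H$ is not unique. Paths and cycles are thus handled together, and
the proof has no division into residue classes.

The ingredients of the lemma are classical. The polynomials $\Phi_{P_j}$ and
$\Phi_{C_j}$ are forms of the Chebyshev polynomials \cite{God}, and the two
identities we use are polynomial versions of product formulas for Fibonacci and
Lucas numbers, such as Vajda's identity \cite{Vaj}. The ordering of graphs by all
their matching numbers was studied by Gutman and Zhang \cite{GZ}, and the case of
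two paths is a standard tool in that subject. The ties are also known; see
\cite[Proposition 1.5]{Ng} for their form in line graphs.

The second result concerns the expectations $E_1(m,n,r)$ and $E_2(m,n,r)$ of
$\phi(m,G)$ for a random $r$-regular bipartite multigraph $G$ of order $2n$, in
the permutation model and in the configuration model. For fixed $r\ge2$,
\begin{equation}\label{limit}
\frac{\log E_i(m,n,r)}{2n}\to gh_r(p)\quad\text{as } n\to\infty,\
\frac mn\to p\in[0,1],\qquad i=1,2,
\end{equation}
where, with $0\log0=0$,
\[
gh_r(p):=\tfrac12\Big(p\log r-p\log p-2(1-p)\log(1-p)
+(r-p)\log\big(1-\tfrac pr\big)\Big);
\]
see \cite[Theorem 4.4, Corollary 4.6]{FKM}. Here we replace the term by term
Stirling estimates of \cite{FKM} with a direct comparison of $E_1$ and $E_2$.

Later work has concentrated on the conjectures of \cite{FKM}. Csikv\'ari
\cite{Csi} proved the Lower Matching Conjecture, after Gurvits \cite{Gur} had
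proved its asymptotic form. Davies, Jenssen and Perkins \cite{DJP} proved the
Upper Matching Conjecture for graphs that are large in terms of their degree. The
opposite effects of short even and short odd cycles also guide their argument. We
use none of these results, and no result of \cite{FKM}.

The paper is arranged as follows. In \S2 we prove the comparison lemma and list
the instances that we need. In \S3 we deduce \eqref{extremal} and find all $F$ and
$H$. In \S4 we prove \eqref{limit}.

\section{Graphs with at most two components}

For polynomials, $f\preceq g$ means that $g-f$ has nonnegative coefficients, and
$f\prec g$ means that in addition $f\ne g$. For graphs we abbreviate
$\Phi_X\prec\Phi_Y$ to $X\prec Y$, and $\Phi_X=\Phi_Y$ to $X\sim Y$. Since
$\Phi_{X\cup W}=\Phi_X\Phi_W$, both relations persist when a graph $W$ is added to
each side.

In this section every component is a path $P_j$ or a cycle $C_j$ with $j\ge2$,
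where $C_2$ is a double edge. We call a component \emph{even} or \emph{odd}
according to the parity of $j$.

Let $f_a$ and $q_a$, $a\ge0$, be the solutions of $u_a=u_{a-1}+xu_{a-2}$ with
$f_0=0$, $f_1=1$ and $q_0=2$, $q_1=1$. All of them except $f_0$ are $\succ0$.
Sorting the matchings by whether they use an end edge of a path, or a given edge
of a cycle, we get
\[
\Phi_{P_j}=f_{j+1},\qquad \Phi_{C_j}=f_{j+1}+xf_{j-1}=q_j .
\]
It suffices to check polynomial identities for $x>0$. Put $\Delta:=\sqrt{1+4x}$
and let $\alpha,\beta:=(1\pm\Delta)/2$ be the roots of $z^2=z+x$, so that
$\alpha\beta=-x$. For $\ep=\pm1$ write $[a,\ep]:=\alpha^a+\ep\beta^a$. The
recurrence gives Binet's formulas
\begin{equation}\label{binet}
[a,1]=q_a,\qquad [a,-1]=\Delta f_a .
\end{equation}
Accordingly, we give $C_j$ the \emph{weight} $j$ and the \emph{sign} $1$, and
$P_j$ the weight $j+1$ and the sign $-1$. If exactly $k$ components of $G$ are
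paths, then $\Delta^k\Phi_G$ is the product of $[\text{weight},\text{sign}]$ over
all components. Note that a component of weight $a$ and sign $\ep$ is even exactly
when $\ep(-1)^a=1$.

\begin{lemma}\label{rule}
Let $X$ have two components $A$ and $B$, and let $Y\ne X$ have the same degree
sequence and at most two components. Suppose that no component of $X$ or $Y$ has
smaller weight than $A$. Then $X\succ Y$ if $A$ is even and $X\prec Y$ if $A$ is
odd, with the sole exception
\begin{equation}\label{tie}
P_{j-1}\cup C_j\sim P_{2j-1}\qquad(j\ge3).
\end{equation}
\end{lemma}

\begin{proof}
The graphs $X$ and $Y$ have the same order and the same number $k$ of paths, hence
the same total weight. Let $A,B$ have weights $a,b$ and signs $\ep,\delta$. It is
enough to show that
\[
\Phi_X-\Phi_Y=\ep(-x)^aR,
\]
where $R=0$ in the case \eqref{tie} and $R\succ0$ otherwise.

If $Y$ is connected, then $k\le1$ and $\Delta^k(\Phi_X-\Phi_Y)$ equals
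\begin{equation}\label{one}
[a,\ep][b,\delta]-[a+b,\ep\delta]
=\ep\alpha^b\beta^a+\delta\alpha^a\beta^b=\ep(-x)^a\,[b-a,\ep\delta].
\end{equation}
By \eqref{binet}, $R=q_{b-a}$ for $k=0$ and $R=f_{b-a}$ for $k=1$. So $R\succ0$
unless $k=1$ and $a=b$, which is the case \eqref{tie} and gives $R=0$.

If $Y$ has two components, we may list them so that their signs are $\ep,\delta$.
Let their weights be $c,d$. As $c+d=a+b$, the difference
$\Delta^k(\Phi_X-\Phi_Y)$ equals
\begin{align}
[a,\ep][b,\delta]-[c,\ep][d,\delta]
&=\ep\alpha^b\beta^a+\delta\alpha^a\beta^b
  -\ep\alpha^d\beta^c-\delta\alpha^c\beta^d\notag\\
&=\ep(-x)^a\,[c-a,-1]\,[d-a,-\ep\delta].\label{two}
\end{align}
Thus for $k=0,1,2$ the polynomial $R$ is, respectively,
\[
(1+4x)f_{c-a}f_{d-a},\qquad f_{c-a}q_{d-a},\qquad f_{c-a}f_{d-a}.
\]
We have $c,d\ge a$. Since $X\ne Y$, in fact $c>a$, and also $d>a$ if $\ep=\delta$.
Hence $R\succ0$.
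\end{proof}

The first two cases of \eqref{tie} are
\begin{equation}\label{ties}
P_5\sim P_2\cup C_3,\qquad P_7\sim P_3\cup C_4 .
\end{equation}
In each line of the next statement the letter $Z$ may be read as $P$ throughout or
as $C$ throughout.

\begin{corol}\label{moves}
The following relations hold for simple graphs, and \eqref{D4} holds also when
$C_2$ is allowed.
\begin{align}
P_i\cup Z_j&\prec \underline{P_2}\cup Z_{i+j-2}
  &&(i,j\ge3),\tag{U1}\label{U1}\\
P_j&\prec \underline{P_2}\cup C_{j-2}
  &&(j\ge6),\tag{U2}\label{U2}\\
\underline{C_3}\cup C_j&\prec C_{j+3}
  &&(j\ge3),\tag{U3}\label{U3}\\
C_i\cup Z_j&\prec \underline{C_4}\cup Z_{i+j-4}
  &&(i\ge5,\ Z_j\ne P_2,C_3,C_4),\tag{U4}\label{U4}\\
Z_j&\prec \underline{C_4}\cup Z_{j-4}
  &&(j\ge8),\tag{U5}\label{U5}\\[1ex]
P_i\cup Z_j&\succ \underline{P_3}\cup Z_{i+j-3}
  &&(i,j\ge4),\tag{D1}\label{D1}\\
C_i\cup Z_j&\succ \underline{C_3}\cup Z_{i+j-3}
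  &&(i\ge4,\ Z_j\ne C_3),\tag{D2}\label{D2}\\
Z_j&\succ \underline{C_3}\cup Z_{j-3}
  &&(j\ge6),\tag{D3}\label{D3}\\
C_i\cup Z_j&\succ Z_{i+j}
  &&(i,j\text{ even}),\tag{D4}\label{D4}\\
P_j&\succ \underline{P_3}\cup C_{j-3}
  &&(j\ge8).\tag{D5}\label{D5}
\end{align}
\end{corol}

\begin{proof}
In each line the two sides are different graphs with the same degree sequence, and
they are not of the form \eqref{tie}. The simple components of weight $3$ are
$P_2,C_3$, those of weight $4$ are $P_3,C_4$, and all others are heavier. So the
underlined component can serve as $A$ in Lemma \ref{rule}. In \eqref{D4} take for
$A$ a lightest component of the left side, which is even.
\end{proof}

\section{Sharp bounds for graphs with degrees 1 and 2}

A graph in $\Omega(n,k)$ consists of $k$ paths and some cycles. We assume that
$n\ge4$, since for smaller $n$ there is at most one graph. We allow $0\le2k\le n$,
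so that $k=0$ is the $2$-regular case, and for $\Ob(n,0)$ we assume that $n$ is
even. Put
\[
l:=n-2k,\qquad t:=l-k=n-3k .
\]
The letter $s$ always denotes a nonnegative integer.

Call $G$ \emph{maximal} in one of our sets if no member $G'$ satisfies
$G'\succ G$, and define \emph{minimal} likewise. Each case of the two theorems
below lists either one graph, or two graphs that have the same polynomial by
\eqref{ties}. The sets are finite, so every member lies between a minimal and a
maximal one. Therefore both the bounds and their cases of equality follow once we
show that \emph{every maximal graph is a listed $H$ and every minimal graph is a
listed $F$}. To do so we use Corollary \ref{moves} to replace components of $G$.
Such a replacement stays in $\Omega(n,k)$, and it stays in $\Ob(n,k)$ if it creates
no odd cycle.

\begin{theo}\label{upper}
Every $G$ in $\Omega(n,k)$, respectively $\Ob(n,k)$, satisfies
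$\Phi_G\preceq\Phi_H$ for the following graphs $H$, with equality only if $G$ is
one of them.
\begin{enumerate}
\item In $\Omega(n,k)$:
 \begin{enumerate}
 \item for $l\le3$, $H=(k-1)P_2\cup P_{l+2}$, and for $l=3$ also $H=kP_2\cup C_3$;
 \item for $l\ge4$, $H=kP_2\cup sC_4\cup C_j$, where $4\le j\le7$ and $4s+j=l$.
 \end{enumerate}
\item In $\Ob(n,k)$:
 \begin{enumerate}
 \item for even $l$, $H$ is as in part 1;
 \item for odd $l$, $H=(k-1)P_2\cup P_j\cup sC_4$, where $j\in\{3,5,7\}$ and
 $4s+j=l+2$.
 \end{enumerate}
\end{enumerate}
\end{theo}

\begin{proof}
Let $G$ be maximal in $\Omega(n,k)$. If some path of $G$ is not $P_2$, then all
other components are $P_2$ by \eqref{U1}. Hence $G=(k-1)P_2\cup P_{l+2}$, and
$l\le3$ by \eqref{U2}. Otherwise $G$ consists of $kP_2$ and of cycles covering $l$
vertices. For $l\le3$ this graph is $kP_2$ or $kP_2\cup C_3$, as in 1(a). For
$l\ge4$, no cycle is a triangle by \eqref{U3}, at most one is longer than $4$ by
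\eqref{U4}, and none is longer than $7$ by \eqref{U5}. This gives 1(b).

For even $l$ the graph just found is bipartite, which proves 2(a). Let $l$ be odd
and let $G$ be maximal in $\Ob(n,k)$. Then $G$ has an odd component, which must be
a path $P_j$. Apply \eqref{U1}, \eqref{U4} and \eqref{U5} with $Z_j=P_j$; none of
them creates an odd cycle. They show in turn that the other paths are $P_2$, that
all cycles are $C_4$, and that $j\le7$.
\end{proof}

\begin{theo}\label{lower}
Every $G$ in $\Omega(n,k)$, respectively $\Ob(n,k)$, satisfies
$\Phi_G\succeq\Phi_F$ for the following graphs $F$, with equality only if $G$ is
one of them.
\begin{enumerate}
\item In both sets, when $t\le0$: $F=lP_3\cup(k-l)P_2$.
\item In $\Omega(n,k)$, when $t>0$:
 \begin{enumerate}
 \item for $k=0$, $F=sC_3\cup C_j$, where $3\le j\le5$ and $3s+j=n$;
 \item for $k\ge1$, $F=(k-1)P_3\cup P_j\cup sC_3$, where $2\le j\le5$ and
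 $3s+j=t+3$.
 \end{enumerate}
\item In $\Ob(n,k)$, when $t>0$:
 \begin{enumerate}
 \item for odd $t$ and for $t=2$, $F=(k-1)P_3\cup P_{t+3}$;
 \item for even $t\ge4$, $F=kP_3\cup C_t$, and for $t=4$, $k\ge1$ also
 $F=(k-1)P_3\cup P_7$.
 \end{enumerate}
\end{enumerate}
Moreover, $G\succ C_n$ for every $2$-regular bipartite multigraph $G\ne C_n$ of
order $n$.
\end{theo}

\begin{proof}
Let $G$ be minimal in either set. For $i\ge4$ and $j\ne3$ we have
$P_i\cup P_j\succ P_3\cup P_{i+j-3}$, by \eqref{D1} if $j\ge4$ and by \eqref{U1} if
$j=2$. Hence
\begin{equation}\label{long}
\text{if $G$ has a path $P_i$ with $i\ge4$, then all its other paths are $P_3$.}
\end{equation}
Suppose first that $G$ has no cycle. By \eqref{long} it is the graph of part 1 if
$t\le0$, and it is $(k-1)P_3\cup P_{t+3}$ if $t>0$. In $\Omega(n,k)$ the relation
\eqref{D3} excludes $t\ge3$, and in $\Ob(n,k)$ the relation \eqref{D5} excludes
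even $t\ge6$. So $G$ is listed.

Suppose next that $G$ has a cycle and is minimal in $\Omega(n,k)$. By \eqref{D3}
its components have at most $5$ vertices. By \eqref{D2}, if some cycle is not a
triangle, then all other components are triangles. For $k=0$ this gives 2(a), and
for $k\ge1$ it shows that all cycles are triangles. In the latter case $P_2$ occurs
at most once, because
\[
2P_2\cup C_3\sim P_2\cup P_5\succ P_3\cup P_4 .
\]
In view of \eqref{long}, at most one path differs from $P_3$, which gives 2(b).

Finally, suppose that $G$ has a cycle $C_j$ and is minimal in $\Ob(n,k)$. By
\eqref{D4} all other components are odd paths. None of them is a $P_i$ with
$i\ge5$, by \eqref{D1}, since $C_{i+j-3}$ is even. Thus $G=kP_3\cup C_t$, as in
3(b).

The statement on multigraphs follows by merging the cycles with \eqref{D4}.
\end{proof}

\section{The expected number of $m$-matchings}

\subsection{The two measures}

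Let $r\ge2$ and $1\le m\le n$. Under the first measure, $G$ is the union of $r$
independent uniform perfect matchings $M_1,\ldots,M_r$ of $K_{n,n}$, with parallel
edges kept distinct. Under the second, each of the $n+n$ vertices carries $r$
half-edges, and a uniform bijection joins the $rn$ half-edges of one side to those
of the other.

Write $(n)_j:=n(n-1)\cdots(n-j+1)$. A word $w\in\{1,\ldots,r\}^m$ has \emph{type}
$(m_1,\ldots,m_r)$ if each letter $i$ occurs in it $m_i$ times. We then put
$a(w):=\prod_i(n)_{m_i}$. The following counts are those of
\cite[Lemmas 4.2, 4.5]{FKM}; for $m=n$ the second goes back to Schrijver and
Valiant \cite{SV}.

\begin{lemma}\label{counts}
Let $K:=\binom nm^2m!$. Then
\[
E_1(m,n,r)=K\sum_w\frac1{a(w)},\qquad
E_2(m,n,r)=\frac{Kr^{2m}}{(rn)_m}=r^{2m}\binom nm^2\binom{rn}m^{-1}.
\]
\end{lemma}

\begin{proof}
Fix one of the $K$ matchings of size $m$ in $K_{n,n}$. For the first measure, a
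word $w$ specifies which $M_i$ is to supply each of its edges, and all are
supplied with probability $1/a(w)$. For the second, the half-edges at its $2m$
vertices can be chosen in $r^{2m}$ ways, and they are joined as required with
probability $1/(rn)_m$.
\end{proof}

\subsection{Comparison and growth rate}

\begin{theo}\label{expect}
For $r\ge2$ and $1\le m\le n$,
\begin{equation}\label{ratio}
1\le\frac{E_1(m,n,r)}{E_2(m,n,r)}\le\binom{m+r-1}{r-1}.
\end{equation}
Furthermore $\log E_i(m,n,r)=2n\,gh_r(m/n)+O(\log(n+1))$ for $i=1,2$, with a
constant depending only on $r$. In particular \eqref{limit} holds.
\end{theo}

\begin{proof}
Take $r$ disjoint blocks of size $n$. Then $a(w)$ counts the sequences of $m$
distinct elements whose blocks spell $w$. So the mean of $a(w)$ over the $r^m$
words is $\bar a=(rn)_m/r^m$, and Lemma \ref{counts} gives
\begin{equation}\label{mean}
\frac{E_1}{E_2}=\frac{\bar a}{r^m}\sum_w\frac1{a(w)} .
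\end{equation}
This is the ratio of an arithmetic mean to a harmonic mean, so it is at least $1$.

For the upper bound we balance the type, as in \cite[Lemma 4.3]{FKM}. Let $N(w)$
be the number of words with the same type as $w$. Changing two entries $u$ and
$v\ge u+2$ of the type to $u+1$ and $v-1$ multiplies $N$ and $a$ by
\[
1+\frac{v-u-1}{u+1}\qquad\text{and}\qquad 1+\frac{v-u-1}{n-v+1},
\]
respectively. The second factor exceeds $1$, and the first is at least the second
because $u+v\le n$. Hence both $a$ and $N/a$ attain their maxima at a word $w_0$
whose letter counts differ by at most $1$. Each type therefore contributes at most
$N(w_0)/a(w_0)\le r^m/\bar a$ to the sum in \eqref{mean}. There are
$\binom{m+r-1}{r-1}$ types, and \eqref{ratio} follows.

It remains to estimate $E_2$. Let
$h(\theta):=-\theta\log\theta-(1-\theta)\log(1-\theta)$. For $\theta=m/L\le1$, the
term $\binom Lm\theta^m(1-\theta)^{L-m}$ is the largest of the $L+1$ terms of a
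binomial distribution, so it lies in $[1/(L+1),1]$. Thus
$\log\binom Lm=Lh(m/L)+O(\log(L+1))$. With $p=m/n$, Lemma \ref{counts} yields
\[
\log E_2=n\big(2p\log r+2h(p)-rh(p/r)\big)+O(\log(n+1)),
\]
and the expression in parentheses is $2gh_r(p)$. By \eqref{ratio} the same estimate
holds for $E_1$. Since $gh_r$ is continuous on $[0,1]$, we obtain \eqref{limit}.
\end{proof}

\end{document}
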